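\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Rec}{Rec}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Model Checking Synchronized Products:\\ The Exact Boundary of Compositionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
W\"ohrle and Thomas proved that the decidability of FO(R), first-order logic with reachability, passes from finitely many transition systems to their product if the synchronization is finite. We determine all synchronization architectures for which a transfer of this kind holds, over finite and infinite index sets alike. An architecture says which components take part in which synchronizations, and which of them are finitely restricted in doing so. Suppose that in every connected set of synchronizations at most one participating component escapes all restrictions. Then first-order logic with reachability, commutation-closed regular path constraints and recurrent reachability admits an effective composition theorem. In every other architecture some product of pushdown graphs has an undecidable FO(R)-theory. This answers questions of W\"ohrle and Thomas on infinite products, on recurrent reachability, and on synchronization beyond the finite case. We also determine when FO(R) suffices as the logic of the components, which regular path predicates are preserved by asynchronous products, and how far the finiteness restriction can be weakened.
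\end{abstract}

\section{Introduction}

A concurrent system is usually given as a product of components. Compositional model checking tries to answer a question about the product by asking questions about the components alone. For components with infinitely many states, this is one of the few general sources of algorithms. Its scope depends on how the components synchronize and on what the logic can say about paths.

W\"ohrle and Thomas \cite{WT07} proved a composition theorem for FO(R) over \emph{finitely synchronized} products of finitely many graphs. In such a product, each participant of a synchronization can start it from only finitely many of its states. They showed that decidability can be lost when one component is exempted from this restriction, or when reachability along arbitrary regular languages is allowed. They asked for an extension to infinite products, for an extension by recurrent reachability, and for a finer classification of the ways to synchronize.

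We treat the three questions together. The index set of our products is arbitrary. A \emph{port} is a pair of a component and a synchronizing label in which it takes part. An \emph{architecture} declares each port to be either \emph{finite} or \emph{unrestricted}. In \cite{WT07} all ports are finite. We consider the following additions to FO(R):
\begin{itemize}
\item reachability along \emph{admissible} languages, that is, regular languages closed under the exchange of independent steps;
\item \emph{recurrent reachability}, the existence of an infinite path that visits a definable set infinitely often;
\item for the components, reachability and recurrence along arbitrary regular languages.
\end{itemize}
All three are expressible in monadic second-order logic MSO.

Our main result is a dichotomy. Call an architecture \emph{converging} if some connected set of synchronizing labels has two participants all of whose ports in that set are unrestricted. Every non-converging architecture has an effective composition theorem for FO(R) with the first two additions (Theorem~\ref{thm:comp}). Every converging architecture has a product of pushdown graphs with an undecidable FO(R)-theory (Theorem~\ref{thm:undec}). The first statement contains the theorem of \cite{WT07}, with the same hypothesis on the components. It also covers rings in which \emph{every} component synchronizes from infinitely many states.

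The hypotheses are sharp in four further respects. First, components with unrestricted ports are asked about regular reachability, and this cannot be avoided as soon as such a port is shared with another component. This accounts for the counterexample on semifinite synchronization in \cite{WT07}. Second, asynchronous products preserve decidability for a regular path predicate exactly when its commutation closure is regular. Third, we identify the weakest condition that can replace the finiteness of a port in a finite product. Fourth, in an infinite product the finite ports need a common bound.

The composition method goes back to Feferman and Vaught \cite{FV59}; see \cite{Mak04} for a survey. Rabinovich \cite{Rab07} showed that it extends to the modality EF over asynchronous products and fails for EG. Felscher \cite{Fel08} and Felscher and Thomas \cite{FT09} added conditions on path lengths for finitely synchronized products; see also \cite{Fel14}. Regular conditions on the length of a path are admissible in our sense.

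The closest predecessor of our criterion is due to Heu\ss ner, Leroux, Muscholl and Sutre \cite{HLMS12}, and the word ``converging'' is theirs. They study pushdown processes with point-to-point channels, where a restricted endpoint may be used only with an empty stack. They prove that control state reachability along eager (essentially rendezvous) runs is decidable exactly for the non-converging topologies. For labels with two participants, our condition is the same as theirs. What is new here is that it governs the whole first-order theory, with recurrence, for arbitrary components, any number of participants and infinite products. Our proof uses no stacks. It is an induction on connected alphabets in the tradition of Ochma\'nski's theorem \cite{Och85}. Connectedness and independence also govern the decidability of FO(R) for pushdown systems over traces and graph monoids \cite{Kus26,DMZ16}. For recurrence we use Ramsey's theorem, which is a familiar tool in this setting \cite{TL08}.

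Section 2 defines products, logics and counting formulas. Section 3 proves the dichotomy. Section 4 proves the four sharpness results.

\section{Preliminaries}

Let $\Sigma=\Sigma^l\cup C$ be a finite alphabet, partitioned into \emph{local} and \emph{synchronizing} labels. A graph is a structure $G=(V,(E_a)_{a\in\Sigma})$ with $V\neq\emptyset$ and $E_a\subseteq V\times V$. Relations are composed from left to right. ``Almost all'' means all but finitely many.

\subsection{Synchronized Products}

An \emph{architecture} $\A$ consists of a nonempty index set $I$, a finite set $C$, and sets $F_c\subseteq X_c\subseteq I$ for $c\in C$. For $i\in X_c$ the pair $(i,c)$ is a \emph{port}. It is \emph{finite} if $i\in F_c$ and \emph{unrestricted} otherwise. The local alphabet is not part of $\A$.

Let $G_i=(V_i,(E^i_a)_{a\in\Sigma})$, $i\in I$, be graphs with $E^i_c=\emptyset$ for $i\notin X_c$. Their \emph{product} has the vertex set $\prod_{i\in I}V_i$. For $a\in\Sigma^l$, an $a$-edge moves one component along an $a$-edge and leaves the others fixed. For $c\in C$, a $c$-edge moves every component in $X_c$ along a $c$-edge and leaves the others fixed.

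A relation has \emph{rank at most $k$} if it is a union of at most $k$ sets of the form $A\times B$. The family $(G_i)$ is \emph{$k$-bounded} if $E^i_c$ has rank at most $k$ for every finite port $(i,c)$. It is \emph{bounded} if it is $k$-bounded for some $k$. A relation whose edges start in at most $k$ vertices has rank at most $k$. Hence the finitely synchronized products of \cite{WT07} are products of bounded families with $I$ finite and $F_c=X_c$ for all $c$. To see this, regard each synchronization vector as a label and discard the vectors that can never be executed.

Two indices have the same \emph{role} if they belong to the same sets $X_c$ and $F_c$. There are finitely many roles, and we view them as subsets of $I$. For a role $p$, let $C_p$ be the set of labels in which it takes part. Let $\pi_p\colon C^*\to C_p^*$ erase all other letters.

Labels $c,d\in C$ are \emph{independent} if $X_c\cap X_d=\emptyset$. A nonempty set $D\subseteq C$ is \emph{connected} if it cannot be split into two nonempty parts such that each label of one part is independent of each label of the other.

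\begin{defi}
An index $i$ is \emph{free in} $D\subseteq C$ if it has a port in $D$ and all its ports in $D$ are unrestricted. The architecture is \emph{converging} if two different indices are free in the same connected set.
\end{defi}

An architecture in which at most one component has unrestricted ports is non-converging. So is the ring with $I=\mathbb Z/n$, $n\ge2$, $X_{c_j}=\{j,j+1\}$ and $F_{c_j}=\{j+1\}$. Indeed, a connected set is an arc or the whole ring, and only the first component of an arc is free in it.

For words $u,v$ over a finite alphabet, write $u\approx_\ell v$ if every morphism into a monoid with at most $\ell$ elements identifies them. There are finitely many such morphisms up to isomorphism. So $\approx_\ell$ is a congruence with a finite, computable quotient.

\begin{lem}\label{lem:rank}
A composition of relations has rank at most $k$ if one of its factors does. Any $n$ relations of rank at most $k$ on a set generate a monoid with at most $1+2^{(nk)^2}$ elements.
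\end{lem}

\begin{proof}
Composing $A\times B$ with a relation, on either side, gives a set of the same form. For the second claim, list the at most $nk$ sets $A_j\times B_j$ that make up the generators. Every product of one or more generators is a union of sets $A_j\times B_{j'}$.
\end{proof}

\subsection{First-Order Logic and Extensions}

For a regular language $K\subseteq\Sigma^*$, the formula $\Reach_K(x,y)$ says that some path from $x$ to $y$ has its label in $K$. For a formula $\phi(y)$, possibly with parameters, $\Rec_K[\phi](x)$ says that there are vertices $x=v_0,v_1,\dots$ with $\Reach_K(v_t,v_{t+1})$ and $\phi(v_{t+1})$ for all $t$. For $\Gamma\subseteq\Sigma$ we write $\Reach_\Gamma$ for $\Reach_{\Gamma^*}$ and $\Rec_\Gamma$ for $\Rec_{\Gamma^+}$. Thus $\Rec_\Gamma[\phi](x)$ says that an infinite $\Gamma$-path from $x$ visits $\phi$ infinitely often.

A regular language $L\subseteq\Sigma^*$ is \emph{admissible} if it is closed under exchanging two adjacent letters whenever one of them is local or they are independent labels of $C$. Examples are $\Gamma^*$ and all regular conditions on numbers of occurrences of letters. To constrain the order of the private moves of a component, one can declare them synchronizing, with that component as the only participant. This keeps an architecture non-converging.

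The logics FO(R), FO(Adm) and FO(Reg) extend first-order logic by the predicates $\Reach_\Gamma$, $\Reach_L$ with $L$ admissible, and $\Reach_K$ with $K$ regular, respectively. FO(R,Rec) and FO(Adm,Rec) also have the operators $\Rec_\Gamma$, and FO(Reg,Rec) has all operators $\Rec_K$. These operators may be nested. All six logics translate effectively into MSO.

\subsection{Counting Formulas}

Let $\N_\infty=\N\cup\{\infty\}$, where every infinite set has size $\infty$. For $N\ge1$, write $m\equiv_N n$ if $m=n$, or if both are finite, at least $N$, and congruent modulo $N$. This is a congruence of finite index on $(\N_\infty,+)$. It is refined by $\equiv_{N'}$ whenever $N$ divides $N'$.

Given a role $p$, a formula $\psi(\bar x)$ and vertices $\bar v$ of the product, let $\#_p\psi$ be the number of $i\in p$ such that $G_i$ satisfies $\psi$ at the $i$-th coordinates of $\bar v$. A \emph{counting formula} over a logic $\LL$ is a Boolean combination of statements $\#_p\psi\equiv_N n$ with $\psi\in\LL$. We call the $\psi$ its \emph{component formulas}. For finite $I$, a counting formula is a Boolean combination of statements about single components, as in \cite{WT07}.

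A family \emph{has a decidable $\LL$-theory} if $\#_p\psi$ can be computed from $p$ and an $\LL$-sentence $\psi$. This holds, for instance, if the family consists of copies of finitely many graphs with decidable $\LL$-theories.

The next lemma is a form of the Feferman--Vaught theorem, with finiteness and congruence predicates on the index set \cite{FV59,DM17}.

\begin{lem}\label{lem:count}
\begin{enumerate}[(a)]
\item Let formulas $\psi_{p,1},\dots,\psi_{p,r}$ be given for each role $p$. Consider the statement that each $p$ can be partitioned into sets $J_{p,1},\dots,J_{p,r}$ such that $\psi_{p,j}$ holds throughout $J_{p,j}$ and the $\equiv_N$-classes of the sizes satisfy a given condition. This statement is effectively equivalent to a counting formula.
\item Counting formulas are effectively closed under quantification over vertices of the product.
\end{enumerate}
In both cases, the new component formulas of a role are first-order combinations of the old ones of that role.
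\end{lem}

\begin{proof}
(a) By taking a disjunction we may prescribe the class of each size, and then treat the roles separately. For $S\subseteq\{1,\dots,r\}$, let $p_S$ be the set of $i\in p$ in which exactly the $\psi_{p,j}$ with $j\in S$ hold. A partition of $p$ amounts to a splitting of each $p_S$ into parts indexed by $S$. Since $\equiv_N$ is a congruence of finite index, a further disjunction lets us prescribe classes $\kappa_{S,j}$ for the sizes of these parts. The set $p_S$ can be split in this way if and only if its size lies in the sumset $\sum_{j\in S}\kappa_{S,j}$. This sumset is a singleton or an infinite arithmetic progression. Hence it is a union of $\equiv_{N'}$-classes for a computable $N'$.

(b) We may assume that the component formulas $\tau(\bar x,y)$ of each role are mutually exclusive and exhaustive, and that a single $N$ is used. The coordinates of $y$ can be chosen independently. So (a) applies, with the formulas $\exists y\,\tau$.
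\end{proof}

\section{Synchronization and Composition}

This section proves both halves of the dichotomy. Algorithms receive an architecture as the finite list of its roles and their ports.

\begin{thm}\label{thm:comp}
Let $\A$ be non-converging. From $k$ and an FO(Adm,Rec)-formula $\phi(\bar x)$ one can compute a counting formula over FO(Reg,Rec) that is equivalent to $\phi$ in the product of every $k$-bounded family. Moreover:
\begin{enumerate}[(a)]
\item if $\phi$ does not contain $\Rec$, then neither do the component formulas;
\item if $\phi$ belongs to FO(R,Rec), then so do the component formulas of all roles without unrestricted ports.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:undec}
Let $\A$ be converging. Then there is a $1$-bounded family of pushdown graphs, almost all of them with a single vertex, whose product has an undecidable FO(R)-theory.
\end{thm}

When $I$ and all ports are finite, (a) and (b) together give Theorem 3.1 of \cite{WT07}. Since pushdown graphs have decidable MSO-theories \cite{MS85}, the two theorems yield the following classification.

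\begin{cor}\label{cor:main}
For every architecture, the following are equivalent.
\begin{enumerate}[(i)]
\item It is non-converging.
\item The product of every bounded family with a decidable FO(Reg,Rec)-theory has a decidable FO(Adm,Rec)-theory.
\item The product of every bounded family with a decidable FO(Reg)-theory has a decidable FO(R)-theory.
\item The product of every bounded family with a decidable MSO-theory has a decidable FO(R)-theory.
\end{enumerate}
\end{cor}

Until the proof of Theorem~\ref{thm:comp} is complete, $\A$ is non-converging and $W$ denotes the set of indices that have an unrestricted port. Each set $\{c\}$ is connected, so each label has at most one unrestricted port. Hence $W$ is finite, and each of its members forms a role by itself.

\subsection{The Components with Unrestricted Ports}

A \emph{$k$-interpretation} gives, for each $i\in W$, a morphism $\rho_i$ from $C^*$ to the binary relations on some set. We require that $\rho_i(c)$ is the identity for $i\notin X_c$ and has rank at most $k$ for $i\in F_c$. Let $\rho(w)=\prod_{i\in W}\rho_i(w)$, viewed as a relation on the product of the underlying sets. Extend $\rho_i$ and $\rho$ to languages by taking unions. Note that $\rho(cd)=\rho(dc)$ for independent $c,d$.

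A \emph{box over $D\subseteq C$} is a tuple $B=(K_i)_{i\in W}$ of nonempty regular languages $K_i\subseteq D^*$. We put $\rho(B)=\prod_i\rho_i(K_i)$. Boxes are concatenated entry by entry, so that $\rho(BB')=\rho(B)\rho(B')$. A letter $c$ is represented by the box all of whose entries are $\{c\}$.

\begin{lem}\label{lem:box}
Let $g\colon C^*\to M$ be a morphism into a finite monoid with $g(cd)=g(dc)$ for independent $c,d$. Given $k$, $D\subseteq C$ and $m\in M$, one can compute a finite set $\B$ of boxes over $D$ such that every $k$-interpretation satisfies
\[
\rho\big(D^*\cap g^{-1}(m)\big)=\bigcup_{B\in\B}\rho(B).
\]
\end{lem}

\begin{proof}
Call a language \emph{decomposable} if we can compute such a set of boxes for it. Decomposable languages are closed under finite unions and concatenation. Write $L(D,m)=D^*\cap g^{-1}(m)$. We use induction on $|D|$. The case $D=\emptyset$ is trivial.

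Suppose $D$ splits into nonempty, mutually independent parts $D_1,D_2$. Every word of $D^*$ can be sorted into $D_1^*D_2^*$ without changing its images under $g$ and $\rho$. So $L(D,m)$ has the same image under $\rho$ as $\bigcup_{m_1m_2=m}L(D_1,m_1)L(D_2,m_2)$, and the induction hypothesis applies.

Now let $D$ be connected. Let $\Omega$ be the set of words over $D$ that contain every letter of $D$ and have no proper prefix with this property. Then $\Omega$ is the union, over all enumerations $d_1,\dots,d_n$ of $D$, of the languages
\[
d_1\,\{d_1\}^*\,d_2\,\{d_1,d_2\}^*\cdots\{d_1,\dots,d_{n-1}\}^*\,d_n .
\]
By induction, each $\Omega\cap g^{-1}(m')$ is decomposable, by boxes that have every letter of $D$ as a factor. Collect all the resulting pairs of a box and its value $m'$ in a finite alphabet $\Theta$. For $\xi\in\Theta^*$, let $B_\xi=(K_{\xi,i})_{i\in W}$ be the concatenation of the boxes in $\xi$, and let $m_\xi$ be the product of their values. Then
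\begin{equation}\label{eq:star}
\rho\big(\Omega^*\cap g^{-1}(m')\big)=\bigcup_{\xi\in\Theta^*,\ m_\xi=m'}\rho(B_\xi).
\end{equation}

Let $i\in W$ not be free in $D$, and let $\xi$ be a letter of $\Theta$. If $i$ has no port in $D$, then $\rho_i(K_{\xi,i})$ is the identity. If $i$ has a finite port in $D$, then $\rho_i(K_{\xi,i})$ has rank at most $k$. By Lemma~\ref{lem:rank}, the morphism $\xi\mapsto\rho_i(K_{\xi,i})$ on $\Theta^*$ takes at most $\ell$ values, where $\ell=\max\{|M|,\,1+2^{(k|\Theta|)^2}\}$. So this morphism and $\xi\mapsto m_\xi$ are constant on each $\approx_\ell$-class $Q\subseteq\Theta^*$.

At most one index is free in $D$. Therefore $\bigcup_{\xi\in Q}\rho(B_\xi)=\rho(B_Q)$ for a single box $B_Q$. To obtain it, take $B_\xi$ for any $\xi\in Q$ and, if there is a free index $i$, replace its entry by $\bigcup_{\xi'\in Q}K_{\xi',i}$. This language is regular, being the image of $Q$ under a regular substitution. The box $B_Q$ does not depend on the interpretation. By \eqref{eq:star}, each $\Omega^*\cap g^{-1}(m')$ is decomposable.

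Finally, $D^*=\Omega^*\bigcup_{D'\subsetneq D}D'^*$. So $L(D,m)$ is a finite union of languages $(\Omega^*\cap g^{-1}(m'))\,L(D',m'')$ with $D'\subsetneq D$.
\end{proof}

\subsection{Reachability}

\begin{lem}\label{lem:reach}
For admissible $L$, the predicate $\Reach_L(x,y)$ is effectively equivalent, over $k$-bounded families, to a counting formula over FO(Reg). If $L=\Gamma^*$, the component formulas of roles outside $W$ belong to FO(R).
\end{lem}

\begin{proof}
Let $h$ be the syntactic morphism of $L$, and let $Z=h((\Sigma^l)^*)$. The elements of $Z$ commute with all of $h(\Sigma^*)$. Let $R_i$ be the relation on $V_i\times Z$ that links $(v,z)$ to $(v',z\,h(u))$ whenever $G_i$ has a path from $v$ to $v'$ with label $u\in(\Sigma^l)^*$. For $i\in X_c$ put
\[
\rho_i(c)=(E^i_c\times\mathrm{id}_Z)\,R_i,\qquad \rho^0_i(c)=E^i_c .
\]
For $i\notin X_c$ let both be identities. Extend $\rho_i$ and $\rho_i^0$ to morphisms on $C^*$. At finite ports they have rank at most $k|Z|$.

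We claim that $\Reach_L(x,y)$ holds if and only if there are $w\in C^*$ and elements $z_i\in Z$ such that
\begin{enumerate}[(R1)]
\item $((x_i,1),(y_i,z_i))\in R_i\,\rho_i(w)$ for all $i$;
\item $z_i=1$ and $(x_i,y_i)\in\rho^0_i(w)$ for almost all $i$;
\item $h(w)\prod_i z_i\in h(L)$.
\end{enumerate}
Given a path, let $w$ be its sequence of synchronizing labels and $z_i$ the image of the local moves of component $i$. Conversely, choose paths without local moves in the components covered by (R2), and paths as in (R1) in the finitely many others. Interleaving them along $w$ gives a finite path in the product. Its label has the image $h(w)\prod_i z_i$, which proves the claim.

Put $\ell=1+2^{(k|Z||C|)^2}$. Let $g(w)$ record the value $h(w)$, whether $w$ is empty, and the $\approx_\ell$-class of $\pi_p(w)$ for every role $p$ outside $W$. Then $g$ is a morphism onto a computable finite monoid $M$. It satisfies $g(cd)=g(dc)$ for independent $c,d$, because no $C_p$ contains both letters. By Lemma~\ref{lem:rank}, the relations $\rho_i(w)$ and $\rho_i^0(w)$ for $i\notin W$ depend only on $g(w)$.

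For $m\in M$ choose a word $w_m$ with $g(w_m)=m$. Let $\B_m$ be the set of boxes that Lemma~\ref{lem:box} provides for $g^{-1}(m)$ and the bound $k|Z|$. The quantifier over $w$ now becomes a finite disjunction over $m\in M$ and $(K_i)_{i\in W}\in\B_m$. In (R1) for $i\in W$ we replace $w$ by $K_i$, and everywhere else we replace it by $w_m$. Condition (R2) is insensitive to the finite set $W$.

For $i\in p$, regular $K\subseteq C^*$ and $z\in Z$, the condition $((x_i,1),(y_i,z))\in R_i\rho_i(K)$ is an atom $\Reach_{K'}(x_i,y_i)$. Here $K'$ consists of the words whose synchronizing letters spell a word of $\pi_p(K)$ and whose local letters have the image $z$. The relation $\rho^0_i(w_m)$ is first-order definable.

To choose the $z_i$, we partition each role into one part for each $z\in Z$ and, outside $W$, one more part on which $\rho^0_i(w_m)$ holds and $z_i=1$. Condition (R2) says that the parts indexed by $Z$ are finite. Choose $N$ such that $z^N$ is idempotent for all $z\in Z$. Then (R3) depends only on the $\equiv_N$-classes of the sizes of these parts. So Lemma~\ref{lem:count}(a) gives a counting formula.

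If $L=\Gamma^*$, discard the local labels outside $\Gamma$ and let $h$ record whether all letters of a word lie in $\Gamma$. Then $Z$ is trivial and $R_i=\Reach_\Lambda$, where $\Lambda=\Gamma\cap\Sigma^l$. For $i\notin W$ we use only finite compositions of $R_i$ and edge relations. These are definable in FO(R).
\end{proof}

\subsection{Recurrent Reachability}

A visit to a definable set is a simultaneous condition on all components, and so resembles an unrestricted synchronization. It does no harm because visits may be skipped.

\begin{lem}\label{lem:rec}
If $\phi$ is a counting formula, then $\Rec_\Gamma[\phi](x)$ is effectively equivalent, over $k$-bounded families, to a counting formula. Its component formulas are built from those of $\phi$ within FO(Reg,Rec), and within FO(R,Rec) for roles outside $W$.
\end{lem}

\begin{proof}
The parameters of $\phi$ stay fixed and are suppressed. We use $\Lambda$, $R_i$, $\rho_i$, $\rho^0_i$, $g$, $w_m$ and $\B_m$ from the case $L=\Gamma^*$ of Lemma~\ref{lem:reach}. We may assume that the component formulas of $\phi$ for each role are mutually exclusive and exhaustive, and we call them \emph{colours}. Then $\phi$ is a finite disjunction of conjunctions $\bigwedge_p\Phi_p$, where $\Phi_p$ prescribes the $\equiv_N$-class of $\#_p\tau$ for each colour $\tau$.

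Let $V_p=\prod_{i\in p}V_i$. A \emph{piece} consists of one such conjunction and a relation $Q_p$ on each $V_p$, obtained in one of two ways.
\begin{itemize}
\item Choose an idempotent $m\in g((\Gamma\cap C)^+)$ and a box $(K_i)\in\B_m$. For $p=\{i\}\subseteq W$ let $Q_p=R_i\rho_i(K_i)$. For any other role, $Q_p(x,y)$ says that $(x_i,y_i)$ lies in $e_i:=R_i\rho_i(w_m)$ for all $i\in p$, and in $e_i^0:=\rho^0_i(w_m)$ for almost all $i\in p$.
\item Choose a role $p_0$. Let $Q_{p_0}$ be reachability in $V_{p_0}$ by a nonempty $\Lambda$-path. For every other role, let $Q_p$ be reachability by a possibly empty $\Lambda$-path.
\end{itemize}
There are finitely many pieces, and each satisfies $\prod_pQ_p\subseteq\Reach_{\Gamma^+}$. A \emph{chain} for $(Q_p,\Phi_p)$ is a sequence $y^0,y^1,\dots$ in $V_p$ with $Q_p(y^t,y^{t+1})$ and $\Phi_p(y^{t+1})$ for all $t$.

We claim that $\Rec_\Gamma[\phi](x)$ holds if and only if there are a piece and a vertex $y$ with $\Reach_\Gamma(x,y)$ such that, for each $p$, a chain starts at the restriction of $y$ to $p$. Such chains clearly combine to the required path. Conversely, let an infinite $\Gamma$-path visit $\phi$ at $y^0,y^1,\dots$, and let $w_{tt'}$ be its sequence of synchronizing labels between $y^t$ and $y^{t'}$. Assign to each pair $t<t'$ the following data:
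\begin{itemize}
\item a disjunct of $\phi$ that holds at $y^{t'}$, and the element $m=g(w_{tt'})$;
\item if $w_{tt'}\neq\epsilon$, a box $(K_i)\in\B_m$ with $(y^t_i,y^{t'}_i)\in R_i\rho_i(K_i)$ for all $i\in W$;
\item if $w_{tt'}=\epsilon$, a role that makes a move between the two visits.
\end{itemize}
By Ramsey's theorem these data are constant on the pairs from an infinite set. The constant $m$ is idempotent, since $w_{tt'}w_{t't''}=w_{tt''}$. This yields a piece and its chains, and proves the claim.

By Lemmas~\ref{lem:count} and~\ref{lem:reach}, it remains to express by a counting formula that a chain for $(Q_p,\Phi_p)$ starts at a given $x\in V_p$. Let $T$ be the set of colours of $p$. There are four cases.

\medskip\noindent\emph{Case 1: $p=\{i\}\subseteq W$ and $Q_p=R_i\rho_i(K_i)$.}
Then $Q_p$ is an atom $\Reach_K$ of $G_i$, and $\Phi_p$ is a Boolean combination of colours. The component formula $\Rec_K[\Phi_p]$ does what is needed.

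\medskip\noindent\emph{Case 2: $Q_p$ is reachability by a possibly empty $\Lambda$-path.}
This includes pieces of the first kind with $p$ outside $W$ and $\pi_p(w_m)=\epsilon$. The relation $Q_p$ is reflexive and is given by a counting formula. A chain exists if and only if some $Q_p$-successor of $x$ satisfies $\Phi_p$.

\medskip\noindent\emph{Case 3: $Q_p$ is reachability by a nonempty $\Lambda$-path.}
A chain exists if and only if some $Q_p$-successor $y$ of $x$ satisfies $\Phi_p$ and one of the following.
\begin{enumerate}
\item[($\alpha$)] For some colour $\tau$, some component satisfies $\tau\wedge\Rec_\Lambda[\tau]$.
\item[($\beta$)] For some colours $\tau,\tau'$ we have $\#_p\tau'\ge N$, and infinitely many components have colour $\tau$ and a nonempty $\Lambda$-path to a vertex of colour $\tau'$.
\end{enumerate}
Under ($\alpha$) we obtain a chain by moving only that component. Under ($\beta$) we move $N$ new components from $\tau$ to $\tau'$ in each step, which preserves the class of every count.

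Conversely, take a chain and fix paths that realize its steps. If some component moves in infinitely many steps, then one of its colours recurs, and ($\alpha$) holds at some $y^t$ with $t\ge1$. Otherwise infinitely many components move after $y^1$, and each of them eventually stops. Infinitely many of these have the same colour $\tau$ at $y^1$ and the same final colour $\tau'$. Then $\#_p\tau'\ge N$ at some $y^t$, hence also at $y^1$, because the class of this count is fixed. So ($\beta$) holds at $y^1$. All the conditions are counting formulas.

\medskip\noindent\emph{Case 4: the piece is of the first kind, $p$ lies outside $W$, and $\pi_p(w_m)\ne\epsilon$.}
The relations $e^0_i\subseteq e_i$ have rank at most $k$. They are transitive, because $g(w_mw_m)=g(w_m)$ and $\rho_i(w_m)R_i=\rho_i(w_m)$. Identify two vertices of $G_i$ if they have the same colour, and the same successors and predecessors under both relations. The quotient has at most $b=16^k|T|$ elements.

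Let $S$ be the finite set of isomorphism types of structures with at most $b$ elements that carry two transitive relations $e^0\subseteq e$, a colouring, and one distinguished element. The \emph{state} of a vertex $v\in V_i$ is the type of the quotient with the class of $v$ distinguished. Each state is first-order definable from $e_i$, $e_i^0$ and the colours. Write $s\to s'$ if $s'$ arises from $s$ by moving the distinguished element along $e$, and $s\Rightarrow s'$ if it arises by moving along $e^0$. Both relations are transitive. The $e_i$-successors of a vertex in state $s$ realize exactly the states $s'$ with $s\to s'$, and likewise for $e^0_i$ and $\Rightarrow$.

For $x\in V_p$, let $n(x)\in\N_\infty^S$ count the components in each state. Write $n\rhd n'$ if the colour counts of $n'$ satisfy $\Phi_p$ and there is a matrix $f\in\N_\infty^{S\times S}$ with row sums $n$ and column sums $n'$ such that
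\[
f(s,s')>0\ \text{ implies }\ s\to s',\qquad f(s,s')=\infty\ \text{ implies }\ s\Rightarrow s'.
\]
Then $n(x)\rhd n'$ if and only if $x$ has a $Q_p$-successor $y$ with $\Phi_p(y)$ and $n(y)=n'$. In one direction, count the components by their pairs of states. In the other, split the components according to $f$, and use $e_i^0$ wherever $s\Rightarrow s'$. The same argument applies to any indexed family of states in which all members move along $\to$ and almost all move along $\Rightarrow$. In particular, $\rhd$ is transitive. Let $Y$ be the set of vectors from which an infinite $\rhd$-sequence starts. A chain starts at $x$ if and only if $n(x)\in Y$.

\emph{The set $Y$ is periodic.} Put $N'=2N|T|$. Let $n\in Y$ with $N'\le n(s)<\infty$, and realize an infinite sequence from $n$ by families of states. By transitivity we may pass to a subsequence in which each of the $n(s)$ members that start in $s$ has a constant colour from time $1$ on. At least $2N$ of them share a colour. Deleting $N$ of these, or adding $N$ copies of one of them, changes the class of no colour count from time $1$ on. So $n$ stays in $Y$ when $n(s)$ is changed by $\pm N$. Hence membership in $Y$ depends only on the $\equiv_{N'}$-classes of the coordinates.

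\emph{The set $Y$ is decidable.} We show that $n\in Y$ if and only if there are a vector $n'$, a set $U\subseteq S$ and a vector $d\in\N^U$, extended by zero, such that
\begin{equation}\label{eq:cert}
n\rhd n'\rhd n'+Nd ,
\end{equation}
and every $u\in U$ satisfies $N\le n'(u)<\infty$ and has a $\to$-successor $u^+$ with $u^+\in U$ or $n'(u^+)=\infty$.

Suppose this holds, and let $d'\in\N^U$. In the matrix for the second step of \eqref{eq:cert}, add $Nd'(u)$ to the entry $(u,u^+)$ for each $u\in U$. This shows $n'+Nd'\rhd n'+Nd''$ for some $d''\in\N^U$. The condition $\Phi_p$ is preserved because $n'+Nd''$ and $n'$ have the same $\equiv_N$-classes. Iterating gives $n\in Y$.

Conversely, let $n\rhd n^1\rhd n^2\rhd\cdots$. Pass to a subsequence in which each coordinate of $n^t$ is either constant, or finite, at least $N$, strictly increasing and constant modulo $N$. Let $U$ be the set of increasing coordinates. If some $u\in U$ had no successor $u^+$ as required, then $n^t(u)$ would be bounded by the sum of the constant finite coordinates, which is impossible. So $n'=n^1$ and $d=(n^2-n^1)/N$, taken on $U$, satisfy the condition.

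After a case distinction on which entries are infinite, the condition is a sentence of Presburger arithmetic, and hence decidable. We can therefore test one vector from each tuple of $\equiv_{N'}$-classes. This gives a counting formula for $n(x)\in Y$ whose component formulas define the states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
We use induction on $\phi$. The atoms $x=y$ and $E_cxy$ with $c\in C$ impose a condition on every component, so they are counting formulas. For local $a$, the atom $E_axy$ says that either $x$ and $y$ agree everywhere and some component has an $a$-loop there, or they differ in exactly one component and that component has the $a$-edge. This is a counting formula as well. Reachability atoms are handled by Lemma~\ref{lem:reach}, quantifiers by Lemma~\ref{lem:count}(b), and recurrence by Lemma~\ref{lem:rec}. Boolean connectives are immediate. Claims (a) and (b) follow from the descriptions of the component formulas in these lemmas.
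\end{proof}

\subsection{Converging Architectures}

The labels of the architecture are fixed, so the two free components may have only a single letter to communicate with. One letter suffices. We use J.~Robinson's theorem \cite{Rob49} that the first-order theory of the positive integers with successor and divisibility is undecidable.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $i\ne j$ be free in the connected set $D$. Take a shortest sequence $c_1,\dots,c_r$ in $D$ with $i\in X_{c_1}$, $j\in X_{c_r}$ and $X_{c_t}\cap X_{c_{t+1}}\neq\emptyset$ for $t<r$. Choose $i_t\in X_{c_t}\cap X_{c_{t+1}}$. By minimality, among these labels $i$ takes part only in $c_1$, $j$ only in $c_r$, and $i_t$ only in $c_t$ and $c_{t+1}$. All these indices are distinct. The components are as follows.
\begin{itemize}
\item $G_i$ is the tree $\{0,1\}^*$, with $c_1$-edges from each vertex to its children. It has local $a$-edges in both directions along the tree, and a local loop that marks the words ending in $1$.
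\item $G_j$ is $\N$, with $c_r$-edges from $n$ to $n+1$ and local $b$-edges in both directions.
\item $G_{i_t}$ has a $c_t$-edge from $0$ to $1$ and a $c_{t+1}$-edge from $1$ to $0$. A loop with a further local label marks the vertex $1$.
\item Every other component is a single vertex with a loop for each of its ports.
\end{itemize}
These are pushdown graphs. The family is $1$-bounded because $(i,c_1)$ and $(j,c_r)$ are unrestricted.

The product vertices at which all $G_{i_t}$ are in $0$ form a definable set, which we identify with $\{0,1\}^*\times\N$. On this set, $\Reach_{\{a\}}$ and $\Reach_{\{b\}}$ define equality of the second and of the first coordinates. On a path over $\{c_1,\dots,c_r\}$ between two such vertices, all $c_t$ occur equally often, and every word $(c_1\cdots c_r)^n$ is allowed by the $G_{i_t}$. So FO(R) interprets the two-sorted structure on $\{0,1\}^*$ and $\N$ with the predicate ``ends in $1$'' and the relation
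\[
\Delta(u,n,v,n')\iff u\text{ is a prefix of }v\text{ and }|v|-|u|=n'-n .
\]

Projections of $\Delta$ give the prefix order and the order of $\N$, hence $\epsilon$, $0$ and successor. We have $|v|=n$ if and only if $\Delta(\epsilon,0,v,n)$. Further, $n+d=n'$ if and only if $\Delta(\epsilon,n,v,n')$ holds for some $v$ with $|v|=d$. A word codes the set of lengths of its prefixes that end in $1$, so we can quantify over finite sets of positive integers. For $d,n\ge1$, the number $d$ divides $n$ if and only if $n$ lies in such a set $X$ with $X\subseteq\{d\}\cup(X+d)$. Thus successor and divisibility are definable, and the theory is undecidable.
\end{proof}

\section{Limits of the Composition Theorem}

Corollary~\ref{cor:main} settles the choice of the architecture. We now examine the other hypotheses. Three of the four results come from one construction. It uses the familiar device of recording a halting computation at a scale that short formulas cannot see.

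Fix an alphabet and three new local labels $f_1,f_2,b$. For words $u,v$ and $\nu\in\N$, the \emph{gadget} $H(\nu,u,v)$ consists of:
\begin{itemize}
\item two disjoint paths labelled $u$ and $v$;
\item an $f_1$-edge from the first vertex of the $u$-path to the first vertex of the $v$-path, and an $f_2$-edge in the same direction between their last vertices;
\item a further path labelled $b^\nu$ that leaves the first vertex of the $u$-path.
\end{itemize}

Let $\LL$ be FO(R) or MSO. Two graphs are \emph{$q$-equivalent} if they satisfy the same $\LL$-sentences of quantifier rank at most $q$. Words are regarded as paths with named endpoints. We use the following standard consequences of the composition method \cite{She75,Mak04}; for FO(R), apply the first-order versions to the graphs expanded by the relations $\Reach_\Gamma$.
\begin{itemize}
\item On words, $q$-equivalence is a congruence with a finite, computable quotient.
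\item Disjoint unions, and joining graphs at named vertices, preserve $q$-equivalence.
\item From $q$ one can compute $r$ such that $r$ disjoint copies of any graph are $q$-equivalent to infinitely many copies.
\end{itemize}

\begin{lem}\label{lem:gadget}
Let $P$ be a recursively enumerable set of pairs of distinct words that contains a $q$-equivalent pair for every $q$. Then there is a disjoint union $H$ of gadgets with a decidable $\LL$-theory such that it is undecidable, given $\nu$, whether $H$ contains a gadget $H(\nu,u,v)$ with $(u,v)\in P$.
\end{lem}

\begin{proof}
For each $q$, find a $q$-equivalent pair $(u_q,v_q)\in P$ by search. Let $H$ contain countably infinitely many copies of every gadget $H(\nu,u,u)$. If the $\nu$-th Turing machine halts after exactly $t$ steps, add one copy of $H(\nu,u_{\nu+t},v_{\nu+t})$. The problem in the statement is then the halting problem.

Fix $q$. An added gadget with $\nu+t\ge q$ is $q$-equivalent to some $H(\nu,u,u)$, so all these gadgets can be omitted up to $q$-equivalence. The added gadgets with $\nu+t<q$ form a computable finite list. The gadgets $H(\nu,u,u)$ fall into finitely many $q$-equivalence classes with computable representatives, and $r$ copies of each representative suffice. Thus $H$ is $q$-equivalent to a finite graph that can be computed from $q$.
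\end{proof}

We shall use $H$ as the only component of a product that has the labels $f_1,f_2,b$. Let $\theta(x,y)$ describe paths in the product that avoid these labels. Let $\mu_\nu(x)$ say that the longest $b$-path from $x$ has length $\nu$. The sentence
\begin{equation}\label{eq:sigma}
\exists x\,y\,x'\,y'\,\big(\mu_\nu(x)\wedge E_{f_1}xx'\wedge E_{f_2}yy'\wedge\theta(x,y)\wedge\neg\theta(x',y')\big)
\end{equation}
says that $H$ contains a gadget $H(\nu,u,v)$ in which $\theta$ \emph{separates} $u$ from $v$. This means that for some initial and final vertices of the other components, $\theta$ holds if $H$ traverses $u$ and fails if $H$ traverses $v$. Hence, if $P$ is the set of pairs separated by $\theta$, the truth of the sentences \eqref{eq:sigma} is undecidable.

We begin with the logic of the components.

\begin{thm}\label{thm:for}
For every architecture, the following are equivalent.
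\begin{enumerate}[(i)]
\item The product of every bounded family with a decidable FO(R)-theory has a decidable FO(R)-theory.
\item Every label with at least two participants has only finite ports.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (ii). Labels with one participant can be treated as local. All remaining ports are finite, and Theorem~\ref{thm:comp} gives (i).

Now let $(i,c)$ be unrestricted and $j\in X_c\setminus\{i\}$. Let $G_j$ be a $c$-cycle of length two. Let every component other than $G_i,G_j$ be a single vertex with a loop for each port. The formula $\theta=\Reach_{\{c\}}$ separates $c^n$ from $c^{n'}$ exactly when $n\not\equiv n'\pmod 2$. On a path, FO(R) reduces to first-order logic with a linear order, so $c^n$ and $c^{n+1}$ are $q$-equivalent for large $n$. Taking for $G_i$ the graph $H$ of Lemma~\ref{lem:gadget} with $\LL=\mathrm{FO(R)}$ refutes (i).
\end{proof}

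Next we consider the path predicates of the product. Theorem 3.2 of \cite{WT07} gives one regular language for which asynchronous products lose decidability. The following theorem finds all of them. Let $[L]$ denote the closure of $L$ under exchanging adjacent independent letters.

\begin{thm}\label{thm:lang}
Let $I$ be finite, and let each label of $C$ have exactly one port, which is unrestricted. For a regular language $L\subseteq C^*$, the following are equivalent.
\begin{enumerate}[(i)]
\item First-order logic with $\Reach_L$ is decidable on every product of graphs with decidable FO(Reg)-theories.
\item $[L]$ is regular.
\end{enumerate}
If (ii) fails, there is a counterexample whose components have decidable MSO-theories.
\end{thm}

\begin{proof}
The architecture is non-converging, and $\Reach_L=\Reach_{[L]}$ in every product. If $[L]$ is regular, it is admissible, and Theorem~\ref{thm:comp} applies.

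For the converse, let $C_i$ be the alphabet of component $i$, and let $\pi_i$ be the projection to it. Put $\widehat L=\{(\pi_i(w))_{i\in I}\mid w\in L\}$. Then $w\in[L]$ if and only if $(\pi_i(w))_i\in\widehat L$. For $u,v\in C_i^*$, write $u\sim_i v$ if every choice of the other coordinates completes both words or neither to a tuple in $\widehat L$.

For a fixed choice of the other coordinates, the set of words that it completes is regular. So if $\sim_i$ has finite index, its classes are Boolean combinations of finitely many regular sets, and hence regular. If all $\sim_i$ have finite index, then $\widehat L$ is a finite union of products of such classes, and $[L]$ is regular.

Thus, if (ii) fails, some $\sim_i$ has infinite index. For $j\neq i$, let $G_j$ be the tree $C_j^*$ with its natural edge labels. Its MSO-theory is decidable. The formula $\theta=\Reach_L$ separates $u$ from $v$ exactly when some choice of the other coordinates completes $u$ but not $v$. This is a recursively enumerable condition. For each $q$, it holds for some pair that is $q$-equivalent for MSO, because $q$-equivalence has finite index and $\sim_i$ does not. Take $G_i=H$ from Lemma~\ref{lem:gadget}.
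\end{proof}

We turn to the condition imposed on finite ports. For a graph $G$, a set $\Lambda\subseteq\Sigma^l$ and a language $K\subseteq C^*$, let $G[\Lambda,K]$ be the set of pairs joined by a path whose local labels lie in $\Lambda$ and whose synchronizing labels spell a word of $K$. Call $c$ \emph{tame in $G$} if, for every $\Lambda$, any finitely many relations $G[\Lambda,KcK']$ with $K,K'$ regular generate a finite semigroup.

Finite rank implies tameness by Lemma~\ref{lem:rank}. The converse fails. For example, let $C=\{c\}$ and $V=\N\times\{0,1\}$, where $c$ flips the second coordinate and a local label increments the first. For finite products, tameness is exactly what is needed.

\begin{thm}\label{thm:tame}
\begin{enumerate}[(a)]
\item Let $\A$ be non-converging with $I$ finite, and let $c$ be tame in $G_i$ for every finite port $(i,c)$. Suppose that the components with an unrestricted port have decidable FO(Reg)-theories and the others have decidable FO(R)-theories. Then the product has a decidable FO(R)-theory.
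\item Let $G$ have a decidable FO(Reg)-theory, and let $c$ not be tame in $G$. Then there is a non-converging product with an undecidable FO(R)-theory whose components are $G$, with its $c$-edges copied to further labels, a finite graph, and a graph with a decidable MSO-theory. All its finite ports have finite rank, except those at which $G$ uses copies of its $c$-edges.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Treat each index as a role of its own. Repeat the proofs of Lemmas~\ref{lem:box} and~\ref{lem:reach} for $L=\Gamma^*$, with $\rho_i(w)=G_i[\Lambda,\{\pi_i(w)\}]$ and with $R_i$ as the identity element. Condition (R2) is now void. The rank bound was used only to show that two kinds of monoids are finite. The first is generated by the $\rho_i(c)$, for $i\notin W$. The second is generated by the $\rho_i(K_{\xi,i})$ with $\xi\in\Theta$, for $i\in W$ with a finite port in $D$.

In both cases the generators have the form $G_i[\Lambda,KcK']$ with $c$ tame. So the monoids are finite. They can be computed by forming products and testing equality in the theory of $G_i$; for the first kind, FO(R) suffices. In place of $\approx_\ell$, use the common kernel of the finitely many morphisms concerned. The rest of the proof is unchanged.

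(b) Let the relations $r_j=G[\Lambda,K_jcK'_j]$, $1\le j\le n$, generate an infinite semigroup. Introduce new labels $c_1,\dots,c_n$, each carried in $G$ by a copy of $E_c$. Let $G_0$ be a finite automaton with a single initial and final state $o$ that accepts $(\bigcup_jK_jc_jK'_j)^*$. Mark $o$ by a loop with a new local label.

The original synchronizing labels are shared by $G$ and $G_0$. The labels $c_j$ are shared by $G$, $G_0$ and a third component $H$. Declare all ports of $G_0$, and the ports of $G$ at $c_1,\dots,c_n$, to be finite, and all other ports to be unrestricted. Then $G_0$ is never free, and $G$ is not free in any set in which $H$ has a port. So the architecture is non-converging.

Let $\theta(x,y)$ say that $G_0$ is in $o$ at both ends and that $y$ is reachable from $x$ by synchronizing labels and labels of $\Lambda$. While $H$ traverses $u=c_{j_1}\cdots c_{j_t}$, the graph $G$ moves along the relation $r_u=r_{j_1}\cdots r_{j_t}$, where $r_\epsilon=\Reach_\Lambda$. So $\theta$ separates $u$ from $v$ exactly when $r_u\not\subseteq r_v$. This is decidable in the FO(Reg)-theory of $G$. Since there are infinitely many relations $r_u$, it holds for some $q$-equivalent pair for every $q$. Take $H$ from Lemma~\ref{lem:gadget} with $\LL=\mathrm{MSO}$.
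\end{proof}

Finally, infinite products need a common bound on the ranks, even if all components are finite.

\begin{prop}
There is a family of finite graphs with a decidable MSO-theory whose product, with a single synchronizing label, has an undecidable FO(R)-theory.
\end{prop}

\begin{proof}
Let $I=X_c=F_c=\{2,3,\dots\}$. Let $G_i$ be $\mathbb Z/i$, with $c$-edges and local $a$-edges from $n$ to $n+1$, and a local $b$-edge from $0$ to $1$. These graphs are interpretable in words over one letter. So, by B\"uchi's theorem, the set of $i$ for which $G_i$ satisfies a given MSO-sentence is effectively ultimately periodic. Hence the family has a decidable MSO-theory.

Write $\bar n=(n\bmod i)_{i\in I}$, and let $\delta_i$ be the $i$-th unit vector. The vertex $\bar0$ is the only one all of whose $a$-successors are $b$-successors. The vertices that are $c$-reachable from it are the $\bar n$, and with $E_c$ they form a copy of $\N$ with successor. The $a$-successors of $\bar 0$ are the $\delta_i$. Comparing large coordinates shows that $\bar n+\delta_j$ is $c$-reachable from $\delta_i$ if and only if $i=j$. So $i$ divides $n$ if and only if some $b$-successor of $\bar n$ is $c$-reachable from $\delta_i$. Now $m$ divides $n$ if and only if every $i\ge2$ that divides $m$ also divides $n$. Thus divisibility is definable, and \cite{Rob49} applies.
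\end{proof}

\section{Conclusion}

For products with finitely many synchronizing labels, over any index set, non-convergence is the exact condition for compositional model checking of reachability. The same condition suffices for recurrent reachability and admissible path constraints. Our translation is not elementary, and this is unavoidable already for asynchronous products \cite{GL12}.

The following questions remain open.
\begin{enumerate}
\item Theorem~\ref{thm:lang} classifies the regular path predicates for asynchronous products. Is there a similar classification for every non-converging architecture?
\item Theorem~\ref{thm:tame} concerns FO(R) over finite products. Which uniform version of tameness gives recurrent reachability over infinite products?
\item One may allow infinitely many synchronizations that share a label, such as a rendezvous between any two neighbours in an infinite network. Which networks have a composition theorem?
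\end{enumerate}

\end{document}
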